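\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\newcommand{\trans}[1]{\xrightarrow{#1}}
\newcommand{\diam}[1]{\langle#1\rangle}
\newcommand{\bis}[2][]{\mathrel{\underline{\leftrightarrow}^{#1}_{#2}}}
\newcommand{\brel}{\mathrel{\mathcal{B}}}
\newcommand{\AP}{\mathit{AP}}
\newcommand{\st}{\mathit{st}}
\newcommand{\suc}{\mathit{succ}}
\newcommand{\rep}{\mathit{rep}}
\newcommand{\en}{\mathit{en}}
\newcommand{\out}{\mathit{out}}
\newcommand{\val}{\mathit{val}}
\newcommand{\bit}{\mathit{bit}}
\newcommand{\zero}{\mathit{zero}}
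\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Jump}{\mathit{Jump}}
\newcommand{\EXP}{\textsc{ExpTime}}
\newcommand{\EEXP}{\textsc{2ExpTime}}
\renewcommand{\phi}{\varphi}

\title{From Decomposition of Modal Formulas to the Complexity of\\
Invariance under Stuttering, Branching and Sharp Bisimilarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minimising a state space before model checking is sound provided the formula is invariant under the equivalence that is used. For LTL, invariance under stuttering has long been known to be \textsc{PSpace}-complete. For branching-time logics one relies on syntactic criteria, which are only sufficient. We determine the exact complexity. Invariance of a formula of the modal $\mu$-calculus under branching bisimilarity, with or without preservation of stability or divergence, reduces in polynomial time to validity and is \EXP-complete. Stutter invariance is \EXP-complete for CTL and \EEXP-complete for CTL$^*$. We also show how to compute all minimal sets of strong actions for which the sharp bisimilarity of Lang, Mateescu and Mazzanti preserves a given formula. Here divergence costs an exponential: when $\tau$ is a weak action, invariance is \EXP-complete for sharp bisimilarity, but \EEXP-complete for its divergence-preserving variant. The algorithms adapt a method that Fokkink, van Glabbeek and Luttik developed for congruence formats, which combines decomposition of modal formulas with oracles.
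\end{abstract}

\section{Introduction}

Behavioural equivalences are a standard remedy against state space explosion. The components of a system are minimised modulo an equivalence, and a temporal formula is then evaluated on the reduced system. Common choices are branching bisimilarity and its divergence-preserving variant \cite{GW96,GLT09} for labelled transition systems, and stuttering equivalence \cite{BCG88,DV95} for Kripke structures. The outcome can be trusted if the formula is \emph{invariant}, meaning that it never separates equivalent states.

In linear time it is well understood how to check this. {\sc Peled, Wilke \& Wolper} \cite{PWW98} proved that stutter invariance of LTL formulas is \textsc{PSpace}-complete. In branching time one checks instead that the formula belongs to a syntactic fragment, such as CTL$^*$ without the next-time operator, or the fragment of the $\mu$-calculus of {\sc Mateescu \& Wijs} \cite{MW14}. For formulas outside the latter fragment, {\sc Lang, Mateescu \& Mazzanti} \cite{LMM20,LMM21} split the actions into \emph{strong} ones, which have to be matched immediately, and \emph{weak} ones, which may be preceded by inert $\tau$-transitions. The resulting \emph{sharp} bisimilarity gives a better reduction when fewer actions are strong. They justify a set of strong actions by the syntactic form of the formula, and leave the automatic computation of minimal sets for future work.

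Both questions ask for a decision procedure for invariance. For weak bisimilarity there is an easy one: compare the formula on a system and on its saturation with weak transitions. For branching bisimilarity one would have to saturate along \emph{inert} $\tau$-transitions only, those between equivalent states. However, no formula of the $\mu$-calculus can tell whether a transition is inert.

{\sc Fokkink, van Glabbeek \& Luttik} \cite{FGL19} met an obstacle of the same kind in their work on congruence formats. Their tool is \emph{modal decomposition}, which translates a property of a term $f(x)$ into a property of $x$. Divergence is out of its reach. They therefore encode a process so that the missing information is supplied by an \emph{oracle} and certain $\tau$-transitions carry a fresh label $\iota$. A decoding operator recovers the original behaviour.

Here we apply this idea to the invariance problem. We consider systems that carry oracles, and operators that decode such a system in two ways. The two decodings are equivalent whenever the oracles satisfy a local well-formedness condition. Decomposing a formula $\phi$ through both operators yields a \emph{test}: a single formula that is valid iff $\phi$ never separates the two decodings. The main work is to show that suitable tests detect every failure of invariance. We obtain the following completeness results.

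\begin{center}
\begin{tabular}{llll}
Equivalence & Logic & Complexity &\\ \hline
branching bisimilarity (four variants) & $\mu$-calculus & \EXP & Thms.~\ref{thm:dpbb}, \ref{thm:coarser}\\
stuttering equivalence & $\mu$-calculus, CTL & \EXP & Thm.~\ref{thm:ctl}\\
stuttering equivalence & CTL$^*$ & \EEXP & Thm.~\ref{thm:ctl}\\
sharp bisimilarity, $\tau$ weak & $\mu$-calculus & \EXP & Thm.~\ref{thm:coarser}\\
sharp bisimilarity, $\tau$ strong & $\mu$-calculus & \EEXP & Thm.~\ref{thm:divsharp}\\
divergence-preserving sharp bisimilarity & $\mu$-calculus & \EEXP & Thm.~\ref{thm:divsharp}
\end{tabular}
\end{center}

\noindent
In each case a formula that is not invariant already separates two equivalent states of a finite system. The minimal sets of strong actions can be computed in doubly exponential time, and in the divergence-preserving case they cannot be computed in exponential time (Cor.~\ref{cor:minimal}).

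Sect.~\ref{sec:divsharp} presents a test of exponential size that works for every set of strong actions, together with a matching lower bound. Sect.~\ref{sec:branching} shows that tests of polynomial size suffice if there are no strong actions, or if $\tau$ is weak and divergence is ignored.

\section{Preliminaries}

This section defines the equivalences (Sect.~\ref{sec:equivalences}), recasts the divergence-preserving ones in terms of maps (Sect.~\ref{sec:collapses}), and lists the facts on the $\mu$-calculus that we use (Sect.~\ref{sec:mu}).

\subsection{Branching and sharp bisimilarity}\label{sec:equivalences}

Let $A$ be a finite set of visible actions, $A_\tau=A\cup\{\tau\}$, and $\AP$ a finite set of atoms. A \emph{system} consists of a possibly infinite set of states, transitions $p\trans\alpha p'$ with $\alpha\in A_\tau$, and a label $\lambda(p)\subseteq\AP$ for each state $p$. Labelled transition systems are the case $\AP=\emptyset$. A \emph{Kripke structure} is a system with $A=\emptyset$ in which every state has a transition. States of different systems are compared in their disjoint union. A \emph{$\tau$-loop} is a transition $p\trans\tau p$. A state is \emph{stable} if it has no $\tau$-transition, and \emph{divergent} if it starts an infinite $\tau$-path.

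We fix a set $S\subseteq A_\tau$ of \emph{strong} actions. The other actions are \emph{weak}.

\begin{definition}\label{def:bis}
Let $\brel$ be an equivalence relation on states that only relates states with equal labels. A transition $p\trans\tau p'$ is \emph{inert} if $p\brel p'$, and an \emph{inert path} consists of zero or more inert transitions. $\brel$ is an \emph{$S$-bisimulation} if $p\brel q$ and $p\trans\alpha p'$ imply the following.
\begin{itemize}
\item If $\alpha$ is strong, then $q\trans\alpha q'$ for some $q'\brel p'$.
\item If $\alpha$ is weak and $p\trans\alpha p'$ is not inert, then an inert path leads from $q$ to a state $q''$ with $q''\trans\alpha q'$ for some $q'\brel p'$.
\end{itemize}
Such a relation is
\begin{itemize}
\item \emph{divergence-preserving} if, whenever $p\brel q$ and $p$ starts an infinite inert path, so does $q$;
\item \emph{weakly divergence-preserving} if, whenever $p\brel q$ and $p$ is divergent, so is $q$;
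\item \emph{stability-respecting} if, whenever $p\brel q$ and $p$ is stable, an inert path leads from $q$ to a stable state.
\end{itemize}
We write $p\bis{S}q$ if some $S$-bisimulation relates $p$ and $q$, and $p\bis[\Delta]{S}q$ if a divergence-preserving one does. For $S=\emptyset$ these relations are written $\bis{b}$ and $\bis[\Delta]{b}$, and the weakly divergence-preserving and stability-respecting variants are written $\bis[\Delta\top]{b}$ and $\bis[s]{b}$.
\end{definition}

\noindent
The four relations with subscript $b$ are the variants of branching bisimilarity studied in \cite{FGL19}. The relations $\bis{S}$ and $\bis[\Delta]{S}$ are called \emph{sharp} and \emph{divsharp} bisimilarity in \cite{LMM20}. They coincide if $\tau$ is strong, because then one inert transition in a class gives every state of that class an inert transition. The usual definitions allow arbitrary symmetric relations. This yields the same bisimilarities, since these are equivalences that are themselves bisimulations (cf.\ \cite{GLT09}). On Kripke structures, $\bis[\Delta]{b}$ is (divergence-sensitive) \emph{stuttering equivalence}.

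\subsection{Collapses}\label{sec:collapses}

Let $h:P\to H$ map the states of a system $P$ to those of a system $H$. The sets $h^{-1}(y)$ are its \emph{fibres}. A $\tau$-transition of $P$ is \emph{inert} for $h$ if it stays within a fibre.

\begin{definition}\label{def:collapse}
The map $h$ is a \emph{collapse} if the following hold for all states $p$ of $P$.
\begin{enumerate}
\item[(C1)] $\lambda(h(p))=\lambda(p)$.
\item[(C2)] If $p\trans\alpha p'$, then $h(p)\trans\alpha h(p')$, unless the transition is inert and $\tau$ is weak.
\item[(C3)] If $h(p)\trans\alpha y$, then an inert path leads from $p$ to a state with an $\alpha$-transition into $h^{-1}(y)$. If $\alpha$ is strong, then $p$ itself has such a transition.
\item[(C4)] If $p$ starts an infinite inert path, then $h(p)$ has a $\tau$-loop.
\end{enumerate}
A \emph{covering} is a map that satisfies these conditions with all actions taken to be strong, that is, a functional strong bisimulation.
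\end{definition}

\noindent
The following facts are immediate from the definition.

\begin{observation}\label{obs}
Let $h:P\to H$ be a collapse.
\begin{enumerate}
\item\label{obs:loop} If $h(p)$ has a $\tau$-loop, then every state in the fibre of $p$ has an inert transition.
\item\label{obs:bottom} If $p$ has no inert transition to another state and $h(p)\trans\alpha y$, then $p$ has an $\alpha$-transition into $h^{-1}(y)$.
\item\label{obs:paths} Paths from $p$ project to paths from $h(p)$, and paths from $h(p)$ lift to paths from $p$, up to inert transitions. In both directions an infinite $\tau$-path gives an infinite $\tau$-path. In particular, $h$ maps the states reachable from $p$ onto those reachable from $h(p)$.
\item\label{obs:compose} A covering $R\to P$ followed by $h$ is a collapse.
\end{enumerate}
\end{observation}

\noindent
Let $\phi$ be a formula. It is \emph{$\sim$-invariant} if $p\sim q$ implies $p\models\phi\Leftrightarrow q\models\phi$. A map $h:P\to H$ is \emph{safe} for $\phi$ if $p\models\phi\Leftrightarrow h(p)\models\phi$ for all $p$. Coverings are safe for all formulas considered in this paper.

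\begin{lemma}\label{lem:collapse}
$\phi$ is $\bis[\Delta]{S}$-invariant iff every collapse is safe for $\phi$.
\end{lemma}

\begin{proof}
The kernel of a collapse is an $S$-bisimulation by (C1)--(C3), and it is divergence-preserving by (C4) and Obs.~\ref{obs}.\ref{obs:loop}. If $h:P\to H$ is a collapse, then so is its extension to $P\uplus H$ by the identity. Hence $p\bis[\Delta]{S}h(p)$.

Conversely, let $\brel$ be a divergence-preserving $S$-bisimulation. Let $H$ have the classes of $\brel$ as states. Its transitions are the images of the non-inert transitions, and a $\tau$-loop at each class that contains an infinite inert path. The quotient map is a collapse. For (C2), recall that if $\tau$ is strong, a class with an inert transition contains an infinite inert path. So any two states related by $\bis[\Delta]{S}$ have the same image under some collapse.
\end{proof}

\subsection{The modal $\mu$-calculus}\label{sec:mu}

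Formulas of the $\mu$-calculus are built from atoms and variables by Boolean connectives, modalities $\diam\alpha$ and $[\alpha]$, and fixed points $\mu$ and $\nu$ over positive variables \cite{AN01}. We abbreviate
\[
\diam{\alpha^*}\chi=\mu Z.\,\chi\vee\diam\alpha Z,\qquad
[\alpha^*]\chi=\neg\diam{\alpha^*}\neg\chi,\qquad
\Delta\chi=\nu Z.\,\chi\wedge\diam\tau Z .
\]
Thus $\Delta\chi$ states that some infinite $\tau$-path satisfies $\chi$ throughout.

\begin{example}\label{ex:beta}
Let $b_1,b_2$ be weak actions, and $\beta=\diam{\tau^*}(\diam{b_1}\top\wedge\diam{b_2}\top)$. Consider a $\tau$-cycle of two states, where one has a $b_1$-transition and the other a $b_2$-transition to a deadlock. It does not satisfy $\beta$, but it collapses onto a single state that does. So $\beta$ is not $\bis[\Delta]{b}$-invariant. Yet $\beta\wedge\neg\Delta\top$ is, by Obs.~\ref{obs}.\ref{obs:bottom} and \ref{obs}.\ref{obs:paths}: in the absence of divergence every inert path can be extended to a state without inert transitions.
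\end{example}

To keep sizes under control we work with equation systems. A \emph{specification} is a list $\sigma_1X_1=\psi_1,\dots,\sigma_nX_n=\psi_n$ with one designated variable, where $\sigma_i\in\{\mu,\nu\}$ and the $\psi_i$ are formulas that are positive in $X_1,\dots,X_n$. It denotes the designated component of the nested fixed point, with earlier equations outermost. Specifications are a notational variant of alternating parity automata, and each is equivalent to a formula \cite{AN01,Wil01}. They are closed, in polynomial time, under Boolean connectives and substitution for atoms. Each can be converted in polynomial time into a \emph{flat} one, whose right-hand sides are $\top$, $\bot$, literals, or of the form $Y\vee Z$, $Y\wedge Z$, $\diam\alpha Y$ or $[\alpha]Y$.

\begin{proposition}\label{prop:known}\
\begin{enumerate}
\item Validity of specifications is in \EXP\ \cite{EJ99,Wil01}. A specification that holds in all finite systems is valid \cite{Koz88,SE89}.
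\item Formulas of the $\mu$-calculus and of CTL translate into specifications in polynomial time, and formulas of CTL$^*$ in exponential time \cite{BC96}.
\item Satisfiability is \EXP-hard for CTL and the $\mu$-calculus \cite{FL79,EH85}, and \EEXP-hard for CTL$^*$ \cite{VS85}.
\end{enumerate}
\end{proposition}

\noindent
The input of an invariance problem consists of $A$, $\AP$, $S$ and $\phi$. Our upper bounds hold for specifications, and our lower bounds for formulas.

A directed graph whose nodes carry \emph{priorities}, from a finite set of natural numbers, is \emph{even} if on each infinite path the highest priority that occurs infinitely often is even.

\begin{definition}
A \emph{$\mu$-automaton} consists of a finite set $Q$, an initial element $q_0\in Q$, priorities $\Omega:Q\to\mathbb N$, and for each $q\in Q$ a set $\delta(q)\subseteq 2^{\AP}\times 2^{A_\tau\times Q}$. A \emph{run} is a system $R$ with a map $\st:R\to Q$ such that $R$ is even for the priorities $\Omega(t):=\Omega(\st(t))$, and every state $t$ satisfies $(\lambda(t),\suc(t))\in\delta(\st(t))$, where
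\[
\suc(t)=\{(\alpha,\st(t'))\mid t\trans\alpha t'\}.
\]
\end{definition}

\begin{proposition}[\cite{JW95}]\label{prop:automaton}
For each specification $\chi$ of size $n$ there is a $\mu$-automaton with $|Q|\le 2^{n^{O(1)}}$ such that a state $p$ of a system $P$ satisfies $\chi$ iff there are a run $R$ and a covering $R\to P$ that maps some $t$ with $\st(t)=q_0$ to $p$.
\end{proposition}

\noindent
The bound on $|Q|$ is that of determinisation of word automata \cite{Saf88}. Taking the identity as covering, every state $t$ of a run with $\st(t)=q_0$ satisfies $\chi$.

\begin{lemma}\label{lem:rep}
Given an even graph and a partition of its nodes, one can choose a representative in each class so that the graph stays even when an edge $t\to\rep(t')$ is added for every edge $t\to t'$. Here $\rep(t')$ is the representative of the class of $t'$.
\end{lemma}

\begin{proof}
We use signatures \cite{SE89,EJ91}. A signature is a tuple of ordinals, indexed by the odd priorities in decreasing order, and $\ge_k$ compares the components with index at least $k$ lexicographically. A graph is even iff its nodes can be given signatures such that $\mathit{sig}(t)\ge_{\Omega(t)}\mathit{sig}(t')$ for each edge $t\to t'$, strictly if $\Omega(t)$ is odd. Choose in each class a node with lexicographically least signature. The added edges then satisfy the same inequalities.
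\end{proof}

\section{Modal decomposition}\label{sec:decomposition}

A \emph{marked system} is a system over some finite set of actions and some finite superset of $\AP$. The additional atoms are called \emph{oracles}. An \emph{operator} consists of finitely many unary function symbols, and of rules that define, for each marked system $M$, transitions $f(x)\trans\alpha f'(y)$ with $\alpha\in A_\tau$ and $x,y$ states of $M$. The label of $f(x)$ is $\lambda(x)\cap\AP$.

\begin{definition}
A family of formulas $\theta_{f,\alpha,f'}(X)$, positive in $X$, \emph{describes} the operator on $M$ if for each state $x$ and each set $X$ of states of $M$
\[
x\models\theta_{f,\alpha,f'}(X)\quad\Leftrightarrow\quad f(x)\trans\alpha f'(y)\text{ for some }y\in X.
\]
\end{definition}

\noindent
For example, let $o$ be an oracle. The rule ``$f(x)\trans\alpha f'(y)$ if $x\trans\gamma y$ and $y\models o$'' contributes a disjunct $\diam\gamma(o\wedge X)$ to $\theta_{f,\alpha,f'}$. The rule ``$f(x)\trans\alpha f'(x)$ if $x\models o$'' contributes $o\wedge X$. We only spell out descriptions for rules that are not of such simple forms.

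\begin{proposition}\label{prop:decomposition}
From a family $\theta$, a function symbol $f$ and a specification $\phi$ one can compute in polynomial time a specification $f^{-1}(\phi)$ such that, whenever $\theta$ describes the operator on $M$,
\[
f(x)\models\phi\quad\Leftrightarrow\quad x\models f^{-1}(\phi)\qquad\text{for all states $x$ of $M$.}
\]
\end{proposition}

\begin{proof}
Make $\phi$ flat. Replace each equation $\sigma X=\psi$ by a block of equations $\sigma X_g=\psi_g$, one for each function symbol $g$. The translation $(\cdot)_g$ fixes constants and literals, commutes with $\vee$ and $\wedge$, and satisfies
\[
(\diam\alpha Y)_g=\bigvee_{g'}\theta_{g,\alpha,g'}(Y_{g'}),\qquad
([\alpha]Y)_g=\bigwedge_{g'}\neg\theta_{g,\alpha,g'}(\neg Y_{g'}).
\]
Sets of terms $g(x)$ correspond to tuples of sets of states of $M$. Under this lattice isomorphism each right-hand side $\psi$ corresponds to the tuple $(\psi_g)_g$. Hence the nested fixed points correspond. Designate $X_f$, where $X$ is the designated variable of $\phi$.
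\end{proof}

\section{Invariance under divergence-preserving sharp bisimilarity}\label{sec:divsharp}

In this section $S$ is arbitrary. By Lem.~\ref{lem:collapse} we have to search for an unsafe collapse. We show in Sect.~\ref{sec:fibres} that its fibres can be taken to be of exponential size. Such a collapse can be recorded by oracles, which gives the test of Sect.~\ref{sec:general}. In Sect.~\ref{sec:lower} we prove that the resulting algorithm is optimal.

\subsection{Bounding the fibres}\label{sec:fibres}

\begin{lemma}\label{lem:fibres}
Let $\chi$ have a $\mu$-automaton as in Prop.~\ref{prop:automaton} with $|Q|=m$. If $h:P\to H$ is a collapse and $p\models\chi$, then there are a collapse $h':P'\to H$ whose fibres have at most $2|A_\tau|m^5$ elements, and a state $p'\models\chi$ with $h'(p')=h(p)$.
\end{lemma}

\begin{proof}
By Prop.~\ref{prop:automaton} and Obs.~\ref{obs}.\ref{obs:compose} we may assume that $P$ is a run and $\st(p)=q_0$. Partition the states $t$ of $P$ according to the pair $(h(t),\st(t))$. Choose representatives as in Lem.~\ref{lem:rep}, and let $P^+$ be the extended even graph.

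For a representative $r$, let $W_r$ be the set of pairs $(t,k)$ such that some inert path from $r$ to $t$ has highest priority $k$, both ends included. Call $(\alpha,r')$ \emph{$k$-available at $r$} if there are $(t,k)\in W_r$ and $t\trans\alpha t'$ with $\rep(t')=r'$.

The system $P'$ consists of a finite \emph{block} $B_r$ for each representative $r$. The nodes of $B_r$ are copies of elements of $W_r$. One of them, a copy of $(r,\Omega(r))$, is its \emph{root}. A node $(t,k)$ inherits $\lambda(t)$ and $\st(t)$, and $h'$ maps it to $h(r)$. It will have transitions of two kinds:
\begin{itemize}
\item \emph{local} $\tau$-transitions to nodes of $B_r$ of the form $(t',\max(k,\Omega(t')))$; and
\item \emph{jumps}, labelled $\alpha$, to the root of a block $B_{r'}$, where $(\alpha,r')$ is $k$-available at $r$.
\end{itemize}
We ensure that the local transitions form no cycle, that $\suc((t,k))=\suc(t)$, and that $h'$ is a collapse. Condition (C1) is clear, and jumps satisfy (C2) because $h$ does. We distinguish two cases.

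\medskip\noindent{\sc Case 1}: $h(r)$ has no $\tau$-loop. By (C4) the fibre of $r$ contains no infinite inert path, so its states have ordinal ranks that decrease along inert transitions. For each combination $(q,k)$ that occurs, select a pair $(t,k)\in W_r$ with $\st(t)=q$ and $t$ of least rank. The block consists of the root and the selected pairs, so it has at most $1+m^2$ nodes.

Let $(t,k)$ be a node. Each non-inert transition $t\trans\alpha t'$ gives it a jump to the root of $B_{\rep(t')}$. Each inert transition $t\trans\tau t'$ gives it a local transition to the pair selected for $(\st(t'),\max(k,\Omega(t')))$. This preserves $\suc$. Local transitions decrease the rank, and none of these jumps is inert, so (C4) holds. If $\tau$ is strong, then by (C2) for $h$ there are no local transitions, so (C2) holds. From any node, local transitions lead to a node $(t,k)$ where $t$ has no inert transitions. With Obs.~\ref{obs}.\ref{obs:bottom} this gives (C3) for weak actions. For strong actions each node inherits (C3) from its first component.

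\medskip\noindent{\sc Case 2}: $h(r)$ has a $\tau$-loop. Consider each triple $(k,\alpha,q)$ such that $(\alpha,q)\in\suc(t)$ for some $(t,k)\in W_r$. Choose a shortest sequence $(t_0,k_0),\dots,(t_l,k_l)$ in $W_r$ that starts with $(r,\Omega(r))$ and satisfies
\[
(\tau,\st(t_{i+1}))\in\suc(t_i),\quad k_{i+1}=\max(k_i,\Omega(t_{i+1})),\quad k_l=k,\quad(\alpha,q)\in\suc(t_l).
\]
One exists, by the definition of $W_r$. The pairs $(\st(t_i),k_i)$ for $1\le i\le l$ are distinct: if those at $i<j$ were equal, we could delete the entries $i,\dots,j-1$. So $l\le m^2$. The block consists of copies of these sequences, which share only the root, with local transitions along each sequence. It has at most $1+|A_\tau|m^4$ nodes.

Give each node $(t,k)$ a jump for \emph{every} $(\alpha,r')$ that is $k$-available at $r$ and satisfies $(\alpha,\st(r'))\in\suc(t)$. This includes a jump for each transition of $t$. Hence $\suc$ is preserved, (C3) holds for strong actions, and by Obs.~\ref{obs}.\ref{obs:loop} every node has an inert jump to the root of a block. Conditions (C2) and (C4) hold because of the $\tau$-loop.

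It remains to check (C3) for weak actions at the root of $B_r$. Let $h(r)\trans\alpha y$. By (C3) for $h$ there are $(t,k)\in W_r$ and $t\trans\alpha t'$ with $h(t')=y$. The last node of the sequence for $(k,\alpha,\st(t'))$ has an $\alpha$-jump to the root of $B_{\rep(t')}$, which lies over $y$.

\medskip
We show that $P'$ is even. An infinite path contains infinitely many jumps. Between two consecutive jumps it runs from the root of some $B_r$ to a node $(t,k)$, and the highest priority on this segment is $k$. The next jump, to $B_{r'}$ say, is $k$-available at $r$. So $P^+$ has a nonempty path from $r$ to $r'$ whose highest priority, not counting the last node, is also $k$. Concatenating these paths gives an infinite path of $P^+$ with the same highest recurring priority, which is therefore even.

Thus $P'$ is a run, and the root $p'$ of $B_{\rep(p)}$ satisfies $\chi$. Each fibre of $h'$ consists of at most $m$ blocks, which gives the bound.
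\end{proof}

\subsection{The general test}\label{sec:general}

Let $K$ be an exponential upper bound for the numbers that Lem.~\ref{lem:fibres} provides for $\phi$ and $\neg\phi$. The indices $i,j$ range over $\{1,\dots,K\}$. We use marked systems with actions $A\cup\{\iota\}$, and write $\bar\tau=\iota$ and $\bar a=a$ for $a\in A$. There is an oracle $d$ for divergence, and there are oracles $I_{ij}$, $I'_{ij}$ and $E_{ij}$. The latter give each state $x$ three relations $I(x)$, $I'(x)$ and $E(x)$ on the indices. The idea is that $I(x)$ lists the inert transitions in the fibre over $x$, that $E(x)$ lists the transitions entering this fibre, and that $I'(x)$ repeats $I$ for the predecessor of $x$. The operator has symbols $f_1,\dots,f_K$ and $g$, with the rules
\[
\frac{x\models I_{ij}}{f_i(x)\trans\tau f_j(x)}\qquad
\frac{x\trans{\bar\alpha}y\quad y\models E_{ij}}{f_i(x)\trans\alpha f_j(y)}\qquad
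\frac{x\models d}{g(x)\trans\tau g(x)}\qquad
\frac{x\trans{\bar\alpha}y}{g(x)\trans\alpha g(y)}
\]
Let $\mathit{wf}$ state that every reachable state $x$ satisfies the following two conditions.
\begin{enumerate}
\item[(W1)] If $x\models d$, then every index has an $I(x)$-successor. Otherwise $I(x)$ is acyclic, and it is empty if $\tau$ is strong.
\item[(W2)] If $x\trans{\bar\alpha}y$, then $I'(y)\subseteq I(x)$, and from every index an $I'(y)$-path leads into $\dom\,E(y)$. If $\alpha$ is strong, then $\dom\,E(y)$ contains every index.
\end{enumerate}
The inclusion in (W2) is expressed by the formulas $\diam{\bar\alpha}I'_{ij}\to I_{ij}$. The remaining requirements are polynomial-time properties of the label of a single state. They have Boolean circuits of polynomial size, which can be written as equations. So $\mathit{wf}$ is a specification of size polynomial in $K$ and $|A|$. Define
\[
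T_0(\phi)\;=\;\mathit{wf}\to\bigwedge_i\bigl(f_i^{-1}(\phi)\leftrightarrow g^{-1}(\phi)\bigr).
\]

\begin{proposition}\label{prop:general}
The following are equivalent:
\begin{enumerate}
\item $\phi$ is $\bis[\Delta]{S}$-invariant;
\item every collapse between finite systems is safe for $\phi$;
\item $T_0(\phi)$ is valid.
\end{enumerate}
Consequently, $\bis[\Delta]{S}$-invariance is in \EEXP.
\end{proposition}

\begin{proof}
$1\Rightarrow2$ follows from Lem.~\ref{lem:collapse}.

$2\Rightarrow3$: By Props.~\ref{prop:known} and~\ref{prop:decomposition} it suffices to show that $f_i(x)\mapsto g(x)$ is a collapse for each finite marked system whose states all satisfy (W1) and (W2). Condition (C1) is clear. Condition (C2) needs attention only if $\tau$ is strong, and then it follows from (W1). Condition (C3) follows from (W1) for the loop caused by $d$, and from (W2) for the other transitions. For (C4), consider an infinite inert path over $g(x)$ with $x\not\models d$. As $I(x)$ is acyclic, the path uses the second rule, with a premise $x\trans\iota x$. So $g(x)$ has a $\tau$-loop.

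$3\Rightarrow1$: Suppose that $\phi$ is not invariant. By Lems.~\ref{lem:collapse} and~\ref{lem:fibres} there are a collapse $h:P\to H$ with fibres of size at most $K$, and a state $p$ such that $p$ and $h(p)$ disagree on $\phi$. For each state $c$ in the image of $h$, fix a surjection $e_c$ from the indices onto $h^{-1}(c)$.

Let $M$ be the tree of finite paths of $H$ that start in $h(p)$ and use no $\tau$-loops. Consider such a path $x$, ending in $c$. It gets the label of $c$, the oracle $d$ iff $c$ has a $\tau$-loop, and the relation $I(x)=\{(i,j)\mid e_c(i)\trans\tau e_c(j)\}$. If $y$ extends $x$ by $c\trans\alpha c'$, then we put $x\trans{\bar\alpha}y$, $I'(y)=I(x)$ and $E(y)=\{(i,j)\mid e_c(i)\trans\alpha e_{c'}(j)\}$. Conditions (W1) and (W2) follow from (C2)--(C4). The maps $f_i(x)\mapsto e_c(i)$ and $g(x)\mapsto c$ are coverings. Hence $T_0(\phi)$ fails at the root of $M$.

Finally, $T_0(\phi)$ can be constructed in exponential time, so its validity can be decided in doubly exponential time.
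\end{proof}

\subsection{A matching lower bound}\label{sec:lower}

The formula $\beta$ of Ex.~\ref{ex:beta} can store a bit that the equivalence does not see, but only in the presence of an infinite inert path. We construct a formula that forces such hidden bits to count along every infinite $\tau$-path. If the path is inert, it consists of exponentially many equivalent states with different counter values, and each of them can check one tape cell of the same computation. This division of labour among bisimilar copies is borrowed from lower bounds for the existence of interpolants \cite{AJMOW23}.

\begin{lemma}\label{lem:distance}
The following problem is \EEXP-hard. The input consists of a number $n\ge1$ in unary, a formula $\psi$ over a single action $a$, a set $\Gamma$ of atoms, and a relation $V\subseteq\Gamma\times\Gamma$. Let $V_\gamma=\bigvee_{(\gamma,\gamma')\in V}\gamma'$. The question is whether there is a \emph{solution}: a state $k_0\models\psi$ such that, whenever a state reachable from $k_0$ satisfies $\gamma\in\Gamma$, all states reached from it by exactly $2^n$ transitions satisfy $V_\gamma$.
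\end{lemma}

\begin{proof}
By \cite{CKS81} it suffices to reduce from acceptance by an alternating Turing machine that uses exponential space and halts on all branches. Write its configurations as words of length $2^n$ with fixed end markers, where $n$ is polynomial in the length of the input. We may assume that each configuration has two successors, numbered $e=0,1$, and that halting configurations are their own successors. Each symbol of successor $e$ is a function $\mathit{next}_e(l,s,r)$ of the old symbol $s$ and its neighbours $l,r$; end markers stay unchanged.

Let $\Gamma$ consist of all tuples $(l,s,r,e,t)$ of three symbols, a bit $e$ and a mode $t\in\{\exists,\forall\}$. Using $n$ further atoms for a position counter, a formula $\psi$ of polynomial size states the following.
\begin{itemize}
\item Every reachable state has a successor and satisfies exactly one atom from $\Gamma$.
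\item The position starts at $0$ and increases modulo $2^n$ along transitions. This cuts each path into \emph{rows}.
\item Within a row, $e$ and $t$ are constant, and $l$ and $r$ are the symbols $s$ of the adjacent states.
\item The first row spells the initial configuration.
\item A symbol that contains the head has a non-rejecting machine state of mode $t$.
\item The last state of a row of mode $\forall$ has successors with both values of $e$.
\end{itemize}
Let $V$ relate $(l,s,r,e,t)$ to $(l',s',r',e',t')$ iff $s'=\mathit{next}_{e'}(l,s,r)$. An accepting computation tree, written out row by row, is a solution. Conversely, on each path of a solution every row after the first spells successor $e$ of the previous row. No rejecting configuration occurs, every row has a continuation, and universal rows have both. So the machine accepts.
\end{proof}

\begin{theorem}\label{thm:divsharp}
Invariance of $\mu$-calculus formulas under $\bis[\Delta]{S}$ is \EEXP-complete. This holds both for instances with $\tau\in S$ and for instances with $\tau\notin S$, and also if $\AP=\emptyset$.
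\end{theorem}

\begin{proof}
The upper bound is Prop.~\ref{prop:general}. For the lower bound, take an instance of the problem in Lem.~\ref{lem:distance}, and let $L=2^n$. We use strong actions $a,s_1,\dots,s_n$ and weak actions $b_1,b_2$. The action $\tau$ may be of either kind. With $\beta$ as in Ex.~\ref{ex:beta}, let $\bit_i=\diam{s_i}\beta$. These $n$ formulas give each state $x$ a value $\val(x)\in\mathbb Z_L$, with $\bit_1$ least significant. Let $\zero$ express that the value is $0$. The formula $\phi$ states that every reachable state $x$ satisfies the following.
\begin{enumerate}
\item[(H1)] If $x\trans a y$, then $\val(y)=\val(x)+1$.
\item[(H2)] If $x\trans\tau y$, then $\val(y)\in\{\val(x),\val(x)+1\}$.
\item[(H3)] $\neg\Delta\bit_1\wedge\neg\Delta\neg\bit_1$.
\item[(H4)] $\Delta\top\to\psi$.
\item[(H5)] $\zero\wedge\gamma\to[a]\,\nu Z.\bigl((\zero\wedge V_\gamma)\vee(\neg\zero\wedge[a]Z)\bigr)$ for each $\gamma\in\Gamma$.
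\end{enumerate}
Conditions (H1) and (H2) have formulas of polynomial size, by a case distinction on the lowest bit that is $0$. Given (H1), condition (H5) says that if $\val(x)=0$ and $x\models\gamma$, then $V_\gamma$ holds after any $L$ transitions labelled $a$. We claim that $\phi$ is invariant iff there is no solution.

\medskip
First suppose that $k_0$ is a solution. We build a system $P$ with the following states, for $j\in\mathbb Z_L$: a state $(k,j)$ with the label of $k$, for each $k$ reachable from $k_0$; states $v_{j,0}$ and $v_{j,1}$ with the label of $k_0$; and a deadlock $z$. The transitions are:
\begin{itemize}
\item $(k,j)\trans a(k',j+1)$ if $k\trans a k'$, and $v_{j,e}\trans a(k',j+1)$ if $k_0\trans a k'$;
\item $(k,j)\trans{s_i}v_{0,e'}$ and $v_{j,e}\trans{s_i}v_{0,e'}$, where $e'$ is bit $i$ of $j$;
\item $v_{j,e}\trans\tau v_{j+1,e}$;
\item $v_{j,e}\trans{b_1}z$ if $e=1$ or $j$ is odd, and $v_{j,e}\trans{b_2}z$ if $e=1$ or $j$ is even.
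\end{itemize}
Now $\beta$ holds in $v_{0,1}$ and fails in $v_{0,0}$. So $(k,j)$ and $v_{j,e}$ have value $j$. With respect to $a$ they are strongly bisimilar to $k$ and $k_0$, respectively. It follows that all states of $P$ satisfy (H1)--(H5).

Map $(k,j)$ to $k$, all $v_{j,e}$ to a single state $v$, and $z$ to $z$, and take the images of all transitions. This is a collapse, whether $\tau$ is strong or weak. Since $v$ has a $\tau$-loop, it violates (H3). So $\phi$ is not invariant.

\medskip
Now suppose that there is no solution. Let $h:P\to H$ be a collapse and $p$ a state of $P$. By Obs.~\ref{obs}.\ref{obs:paths} we may assume that all states of $P$ and $H$ are reachable from $p$ and $h(p)$, and that $h$ is surjective. We distinguish two cases.

\medskip\noindent{\sc Case 1}: $H$ contains a $\tau$-loop. Then $h(p)\not\models\phi$, by (H3). Assume that $p\models\phi$. By Obs.~\ref{obs}.\ref{obs:loop}, $P$ contains an infinite inert path $w_0w_1\cdots$. By (H2) and (H3) all values occur on it, and by (H4) we have $w_0\models\psi$. Take any $a$-path of length $j+L$ from $w_0$ whose state after $j$ transitions satisfies $\gamma$. Choose $i$ with $\val(w_i)+j=0$ in $\mathbb Z_L$. Since $a$ is strong and $h(w_i)=h(w_0)$, there is an $a$-path from $w_i$ with the same labels. By (H1) and (H5) it ends in a state satisfying $V_\gamma$, and therefore so does the original path. Hence $w_0$, with only the $a$-transitions retained, is a solution. This is a contradiction, so $p\not\models\phi$.

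\medskip\noindent{\sc Case 2}: $H$ contains no $\tau$-loop. By (C4) every inert path extends to a state without inert transitions. So $h$ is safe for $\beta$, by Obs.~\ref{obs}.\ref{obs:bottom} and \ref{obs}.\ref{obs:paths}. With respect to the strong actions $h$ is a covering. Hence it is safe for each $\bit_i$, and then also for $\psi$, (H1) and (H5). By Obs.~\ref{obs}.\ref{obs:paths} it is safe for (H3) and (H4). Finally, inert transitions preserve the value, and the $\tau$-transitions of $H$ are exactly the images of the non-inert $\tau$-transitions of $P$. So (H2) holds throughout $P$ iff it holds throughout $H$. Thus $p$ and $h(p)$ agree on $\phi$.

\medskip
This proves the claim. To dispense with atoms, replace each atom $o$ by $\diam o\top$ for a new strong action $o$, and give the states that satisfied $o$ an $o$-transition to $z$. The argument is unchanged.
\end{proof}

\begin{corollary}\label{cor:minimal}
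The minimal sets $S$ for which a given formula is $\bis[\Delta]{S}$-invariant can be listed in doubly exponential time. They cannot be listed in exponential time.
\end{corollary}

\begin{proof}
There are $2^{|A_\tau|}$ sets to test. Enlarging $S$ makes $\bis[\Delta]{S}$ finer, so $\phi$ is $\bis[\Delta]{S}$-invariant iff $S$ includes a set on the list. An algorithm running in exponential time would thus give $\EXP=\EEXP$, contradicting the time hierarchy theorem.
\end{proof}

\section{Invariance under branching bisimilarity}\label{sec:branching}

From here on $\tau$ is weak. In Sect.~\ref{sec:tests} we present two tests of polynomial size, each of which covers a special kind of collapse. In Sect.~\ref{sec:correctness} we prove that together they characterise $\bis[\Delta]{b}$-invariance. In Sect.~\ref{sec:lifting} we transfer this result to coarser equivalences, and in Sect.~\ref{sec:ctl} to CTL and CTL$^*$.

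\subsection{Two tests of polynomial size}\label{sec:tests}

\paragraph{Removing an inert transition}
The first test is modelled on the axiom of branching bisimilarity \cite{GW96}, which identifies $\tau.(x+y)+x$ with $x+y$ under a prefix. The marked actions are the pairs $(\alpha,E)$ with $\alpha\in A_\tau$ and $E\subseteq\{0,1\}^2$, where $1\in\dom\,E$, and also $0\in\dom\,E$ if $\alpha$ is strong. We reuse the symbols $f_0,f_1,g$, now with the rules
\[
f_0(x)\trans\tau f_1(x)\qquad\quad
\frac{x\trans{(\alpha,E)}y}{f_i(x)\trans\alpha f_j(y)}\ \ (i,j)\in E\qquad\quad
\frac{x\trans{(\alpha,E)}y}{g(x)\trans\alpha g(y)}
\]
Let $T_1(\phi)=\bigwedge_{i=0,1}\bigl(f_i^{-1}(\phi)\leftrightarrow g^{-1}(\phi)\bigr)$.

A collapse is \emph{binary} if each fibre with more than one element consists of two states $p_0,p_1$ with $p_0\trans\tau p_1$ but not $p_1\trans\tau p_0$.

\begin{lemma}\label{lem:T1}
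If $\phi$ is $\bis[\Delta]{S}$-invariant, then $T_1(\phi)$ is valid. If $T_1(\phi)$ is valid, then every binary collapse is safe for $\phi$.
\end{lemma}

\begin{proof}
For every marked system, $f_i(x)\mapsto g(x)$ is a collapse. Condition (C3) follows from the restrictions on $\dom\,E$. For (C4), an infinite inert path has to use the second rule, with a premise $x\trans{(\tau,E)}x$. This proves the first claim.

Let $h:P\to H$ be a binary collapse, which we may take to be surjective. Write the fibre of $y$ as $\{y^1\}$, or as $\{y^0,y^1\}$ with $y^0\trans\tau y^1$. Turn $H$ into a marked system by relabelling each transition $y\trans\alpha z$ with $(\alpha,E)$, where $E=\{(i,j)\mid y^i\trans\alpha z^j\}$. If $y^0$ does not exist, add $(0,j)$ to $E$ for each $(1,j)\in E$. By Obs.~\ref{obs}.\ref{obs:bottom} and (C3), $(\alpha,E)$ is a marked action. By (C2) and (C4), a transition of $P$ that does not lie over a transition of $H$ has the form $y^0\trans\tau y^1$. Hence $y^i\mapsto f_i(y)$ is a covering, and so is $y\mapsto g(y)$. The second claim follows.
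\end{proof}

\paragraph{Contracting a cycle}
A set $C$ of at least two states of a finite system $P$ is \emph{contractible} if its states have the same label, have the same $\alpha$-successors for each strong $\alpha$, and are strongly connected by the $\tau$-transitions within $C$. The system $P/C$ arises by identifying the states of $C$ and taking the images of all transitions. The quotient map $P\to P/C$ is called a \emph{contraction}.

A formula cannot state that a given state lies on a cycle. In a finite system, however, it can refer to states that necessarily do. We use marked actions $\iota$, and $\alpha$ and $\alpha^\sharp$ for $\alpha\in A_\tau$, and a single oracle $o$. A \emph{core} is a strongly connected component of the $\iota$-transitions that contains an $\iota$-transition and that no $\iota$-transition leaves. Let $J(y)$ be the set of states that satisfy $o$, lie in a core, and are reachable from $y$ by $\iota$-transitions. Define
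\[
\Jump(X)=\diam{\iota^*}[\iota^*]\diam\iota\diam{\iota^*}(o\wedge X).
\]
In a finite marked system, $y\models\Jump(X)$ iff $J(y)\cap X\neq\emptyset$. Namely, a state in $J(y)\cap X$ is a witness for the first diamond. Conversely, from any witness one can reach a component that no $\iota$-transition leaves, and the rest of the formula makes it a core containing a state in $X$ that satisfies $o$.

The operator has symbols $u^k_j$ for $k,j\in\{0,1\}$. For fixed $k$, the \emph{moves} of a state $x$ are
\[
(\alpha,u^k_0(y))\ \text{ for }x\trans\alpha y,\qquad\text{and}\qquad
(\alpha,u^k_k(z))\ \text{ for }x\trans{\alpha^\sharp}y\text{ and }z\in J(y).
\]
The \emph{delayed moves} of $x$ are the moves of all states reachable from $x$ by zero or more $\iota$-transitions. The transitions are as follows.
\begin{itemize}
\item $u^k_0(x)$ has a $\tau$-transition to $u^k_0(y)$ for each $x\trans\iota y$. In addition it performs the moves of $x$ with a weak action, and the delayed moves of $x$ with a strong action.
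\item $u^k_1(x)$ has a $\tau$-loop and performs all delayed moves of $x$.
\end{itemize}
So $u^k_1(z)$ is a contracted copy of the core of $z$. The parameter $k$ determines whether the transitions marked $\sharp$ enter the core or its contracted copy.

This operator has a description that is correct on all finite marked systems. The moves with action $\alpha$ to terms $u^k_j(\cdot)$ are described by the disjunction of $\diam\alpha X$, included if $j=0$, and $\diam{\alpha^\sharp}\Jump(X)$, included if $j=k$. For delayed moves one prefixes $\diam{\iota^*}$. The other $\tau$-transitions contribute $\diam\iota X$ and $X$.

Let $\mathit{wf}_\iota$ state that every reachable $\iota$-transition preserves the atoms of $\AP$. Write $\phi^k_j$ for $(u^k_j)^{-1}(\phi)$, and define
\[
T_2(\phi)\;=\;\mathit{wf}_\iota\to\bigl((\phi^0_0\leftrightarrow\phi^1_0)\wedge\neg\Jump(\neg(\phi^0_0\leftrightarrow\phi^0_1))\bigr).
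\]

\begin{lemma}\label{lem:T2}
If $\phi$ is $\bis[\Delta]{S}$-invariant, then $T_2(\phi)$ is valid. If $T_2(\phi)$ is valid, then every contraction is safe for $\phi$.
\end{lemma}

\begin{proof}
For the first claim it suffices, by Prop.~\ref{prop:known}, to consider a finite marked system whose $\iota$-transitions preserve the atoms of $\AP$. Let $[x]$ be the core containing $x$, or $\{x\}$ if there is none. For fixed $k$, the terms $u^k_0(x)$, together with the terms $u^k_1(z)$ for $z$ in a core, are closed under transitions. Map $u^k_j(x)$ to $[x]$, and take the images of all transitions. The resulting system does not depend on $k$.

This map is a collapse. Conditions (C1) and (C2) are clear, and so are (C3) and (C4) for states outside cores. A core has a $\tau$-loop in the image, which gives (C4), and every term over it has an inert transition. Its other transitions are images of moves of its states. The terms $u^k_1(z)$ perform all these moves. The terms $u^k_0(z)$ perform the strong ones, and reach the weak ones by an inert path. This gives (C3).

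Now $u^0_0(x)$ and $u^1_0(x)$ have the same image, and so do $u^0_0(z)$ and $u^0_1(z)$ for $z$ in a core. Hence $T_2(\phi)$ holds.

For the second claim, let $C$ be contractible in $P$. Call the $\tau$-transitions within $C$ \emph{inner}, and all other transitions \emph{outer}. Add to $P$ a fresh state $c$ with the label of $C$, a $\tau$-loop, and a copy of each outer transition whose source is in $C$. For $B\subseteq C$, let $P_B$ arise from this system by redirecting all outer transitions with target in $B$ to $c$.

Given $w\in C\setminus B$, mark $P_B$ as follows. Rename the inner transitions to $\iota$, put $\sharp$ on the outer transitions with target $w$, and let $o$ hold in $w$ only. Then $\mathit{wf}_\iota$ holds, $C$ is the only core, and $J(w)=\{w\}$. The states of $C$ have the same strong moves. Moreover, $u^k_1(w)$ and $u^k_0(c)$ both have a $\tau$-loop and otherwise perform the same moves. So the map $u^k_0(x)\mapsto x$, $u^k_1(w)\mapsto c$ is a covering onto $P_B$ if $k=0$, and onto $P_{B\cup\{w\}}$ if $k=1$.

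The first conjunct of $T_2(\phi)$ now shows that $\phi$ holds in the same states of $P_B$ and $P_{B\cup\{w\}}$. By induction it holds in the same states of $P_\emptyset$ and $P_C$. The second conjunct, for $B=\emptyset$, shows that in $P_\emptyset$ each $w\in C$ agrees with $c$ on $\phi$. Finally, $P$ is a transition-closed part of $P_\emptyset$, and the states outside $C$ form a transition-closed part of $P_C$ that is isomorphic to $P/C$.
\end{proof}

\subsection{Correctness}\label{sec:correctness}

A collapse need not be a composition of binary collapses, contractions and coverings. The states of a fibre may be equivalent only because their successors are, and this dependency can be circular. We break the circle by first making the system larger. Each state is run in parallel with a device that only delays it, in such a way that all states of a fibre become strongly bisimilar.

Let $h:G\to H$ be a surjective collapse between finite systems. A \emph{step} of $G$ is an inert transition that is not a $\tau$-loop. For a state $c$ of $H$, let $\out(c)=\{(\alpha,c')\mid c\trans\alpha c'\}$. This includes $(\tau,c)$ if $c$ has a $\tau$-loop. Like the divergence oracle of \cite{FGL19}, a $\tau$-loop will be treated as one more observable transition.

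\begin{definition}\label{def:delay}
A \emph{delay structure} $N$ for $h$ consists of a finite directed graph $N_c$ without self-loops for each state $c$ of $H$, a set $\en(n)\subseteq\out(c)$ of pairs \emph{enabled} at each node $n$ of $N_c$, and an \emph{entry node} $\rho(y)\in N_{h(y)}$ for each state $y$ of $G$. We require, for each $c$:
\begin{enumerate}
\item[(D1)] for each pair in $\out(c)$, every node of $N_c$ can reach a node that enables it;
\item[(D2)] the pairs in $\out(c)$ with a strong action are enabled at all nodes of $N_c$;
\item[(D3)] if $N_c$ has a cycle, then all states in $h^{-1}(c)$ have a $\tau$-loop, and all nodes of $N_c$ enable $(\tau,c)$.
\end{enumerate}
The system $G\otimes N$ has the states $(y,n)$ with $n\in N_{h(y)}$, labelled $\lambda(y)$, and the transitions
\[
\begin{array}{ll}
(y,n)\trans\tau(y',n)&\text{for each step }y\trans\tau y',\\
(y,n)\trans\tau(y,n')&\text{for each edge }n\to n',\\
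(y,n)\trans\tau(y,n)&\text{if $y$ has a $\tau$-loop and }(\tau,h(y))\in\en(n),\\
(y,n)\trans\alpha(y',\rho(y'))&\text{for each non-inert }y\trans\alpha y'\text{ with }(\alpha,h(y'))\in\en(n).
\end{array}
\]
\end{definition}

\begin{lemma}\label{lem:delay}
If $T_1(\phi)$ and $T_2(\phi)$ are valid, then the projection $G\otimes N\to G$ is safe for $\phi$.
\end{lemma}

\begin{proof}
We apply induction on the total number of nodes of $N$. If each $N_c$ has one node, then by (D1) this node enables all of $\out(c)$, and the projection is an isomorphism.

Otherwise, let $N_c$ have at least two nodes. We obtain $N'$ by merging a set $D$ of at least two nodes of $N_c$. The merged node enables everything that some node of $D$ enables, edges within $D$ are dropped, and entry nodes are carried along. By induction it suffices to show that $N'$ is a delay structure and that the induced map $\pi:G\otimes N\to G\otimes N'$ is safe. Merging preserves (D1) and (D2). We distinguish two cases.

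\medskip\noindent{\sc Case 1}: $N_c$ has a cycle. Let $D$ be the set of nodes of this cycle. Condition (D3) is preserved. For each $y\in h^{-1}(c)$ the set $\{y\}\times D$ is contractible, by (D2), and it remains so when other sets of this form are contracted. Contracting all of them in turn produces $G\otimes N'$, because by (D3) the $\tau$-loops created by the contractions are present in $G\otimes N'$. So $\pi$ is safe by Lem.~\ref{lem:T2}.

\medskip\noindent{\sc Case 2}: $N_c$ is acyclic. Let $n_1$ be a sink of $N_c$, let $n_0$ be a sink of $N_c$ with $n_1$ removed, and take $D=\{n_0,n_1\}$. The merged node is a sink, so $N'_c$ is acyclic and (D3) holds. By (D1), $\en(n_1)=\out(c)$.

If $n_0$ is a sink of $N_c$, then also $\en(n_0)=\out(c)$, and $\pi$ is a covering. Otherwise $n_0\to n_1$. The fibres of $\pi$ with more than one element are the sets $\{(y,n_0),(y,n_1)\}$. Their inert transitions are $(y,n_0)\trans\tau(y,n_1)$ and possibly $\tau$-loops. Each transition of $\pi(y,n_1)$ is the image of one of $(y,n_1)$, and if its action is strong, then by (D2) also of one of $(y,n_0)$. A $\tau$-loop at either state gives a $\tau$-loop at their image. For any other state, the transitions of its image are exactly the images of its transitions. So $\pi$ is a binary collapse, which is safe by Lem.~\ref{lem:T1}.
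\end{proof}

\begin{proposition}\label{prop:generation}
Let $h:G\to H$ be a collapse between finite systems such that each fibre either contains no cycle of steps, or has a $\tau$-loop at each of its states. If $T_1(\phi)$ and $T_2(\phi)$ are valid, then $h$ is safe for $\phi$.
\end{proposition}

\begin{proof}
We may assume that $h$ is surjective. Write $F_c=h^{-1}(c)$. A state $y\in F_c$ \emph{offers} the pair $(\tau,c)$ if it has a $\tau$-loop, and it offers any other pair $(\alpha,c')$ if it has an $\alpha$-transition into $F_{c'}$. By (C2) and (C4) it only offers pairs in $\out(c)$.

By (C3), each $y\in F_c$ offers all strong pairs in $\out(c)$. Moreover, for each pair in $\out(c)$ it can reach by steps a state that offers this pair. For the pair $(\tau,c)$ this uses the assumption on $h$: by Obs.~\ref{obs}.\ref{obs:loop} the state $y$ starts an infinite inert path, and in a finite fibre without a cycle of steps such a path contains a $\tau$-loop.

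For $Y\subseteq F_c$, let $F_c^Y$ be the graph of all functions $u:Y\to F_c$, where an edge changes one value of $u$ along a step. Let $\en(u)$ consist of the pairs in $\out(c)$ that all values of $u$ offer. This graph satisfies (D2). It satisfies (D1), because the values can be moved one after another. It satisfies (D3), because a cycle in $F_c^Y$ requires a cycle of steps in $F_c$. We thus obtain two delay structures:
\begin{itemize}
\item $N$, for the identity collapse on $H$: here $N_c=F_c^{F_c}$, and $\rho(c)$ is the identity function $\mathit{id}$;
\item $N'$, for $h$: here $N'_c$ is the disjoint union of the graphs $F_c^{F_c\setminus\{z\}}$ for $z\in F_c$. Its nodes are written $(z,v)$, and $\rho(z)=(z,\mathit{id})$.
\end{itemize}
Define $\kappa:G\otimes N'\to H\otimes N$ by
\[
\kappa(y,(z,v))=(h(y),u),\qquad\text{where $u$ extends $v$ by $u(z)=y$.}
\]
We check that $\kappa$ is a covering. The steps of $y$ correspond to the edges that change $u(z)$, and the edges from $(z,v)$ to those that change another value of $u$. Furthermore, a pair lies in $\en(u)$ iff $y$ offers it and it lies in $\en(v)$. For the pair $(\tau,h(y))$ this shows that the $\tau$-loops correspond. For any other pair $(\alpha,c')$ it shows that $(h(y),u)$ has an $\alpha$-transition to $(c',\mathit{id})$ iff $(y,(z,v))$ has one to some $(y',\rho(y'))$ with $y'\in F_{c'}$. All these targets satisfy $\kappa(y',\rho(y'))=(c',\mathit{id})$.

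Using Lem.~\ref{lem:delay} twice, we conclude that
\[
y\models\phi\ \Leftrightarrow\ (y,\rho(y))\models\phi\ \Leftrightarrow\ (h(y),\mathit{id})\models\phi\ \Leftrightarrow\ h(y)\models\phi.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:dpbb}
Let $S=\emptyset$. A specification $\phi$ is $\bis[\Delta]{b}$-invariant iff $T_1(\phi)$ and $T_2(\phi)$ are valid. Invariance of $\mu$-calculus formulas under $\bis[\Delta]{b}$ is \EXP-complete.
\end{theorem}

\begin{proof}
The tests are necessary by Lems.~\ref{lem:T1} and~\ref{lem:T2}. Suppose that they are valid. By Prop.~\ref{prop:general} it suffices to show that each collapse $h:G\to H$ between finite systems is safe. We apply induction on the size of $G$.

If $G$ has no cycle of steps, then Prop.~\ref{prop:generation} applies. Otherwise, let $C$ be the set of states of such a cycle. Since there are no strong actions, $C$ is contractible, and the contraction is safe by Lem.~\ref{lem:T2}. The induced map $G/C\to H$ inherits (C1)--(C3) from $h$. It satisfies (C4), because the image of $C$ under $h$ has a $\tau$-loop. So it is safe by induction.

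Both tests can be constructed in polynomial time, by Prop.~\ref{prop:decomposition}. With Prop.~\ref{prop:known} this gives the upper bound.

For the lower bound we reduce from unsatisfiability. Given $\chi$, take a fresh atom $r$ and let $\phi=r\wedge\diam\tau(\neg r\wedge\chi)$. If $\chi$ is unsatisfiable, then so is $\phi$, which is then invariant. Otherwise take $t\models\neg r\wedge\chi$, and add states $s'\trans\tau s\trans\tau t$ with label $\{r\}$. Then $s\bis[\Delta]{b}s'$, while $s\models\phi$ and $s'\not\models\phi$.
\end{proof}

\noindent
The contraction of $C$ is the only point where $S=\emptyset$ was needed. The $\tau$-cycles in the proof of Thm.~\ref{thm:divsharp} are inert but not contractible.

\subsection{Lifting to coarser equivalences}\label{sec:lifting}

In \cite{FGL19} a congruence format is moved from one equivalence to another by passing to systems on which the two coincide. The same strategy applies to invariance, in the opposite direction.

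\begin{lemma}\label{lem:lifting}
Let ${\sim}\subseteq{\approx}$ be equivalences, and let $f$ be a symbol of an operator on ordinary systems, with a description that is correct on all of them. Suppose that always $p\approx f(p)$, and that $p\approx q$ implies $f(p)\sim f(q)$. Then $\phi$ is $\approx$-invariant iff it is $\sim$-invariant and $\phi\leftrightarrow f^{-1}(\phi)$ is valid.
\end{lemma}

\begin{proof}
By Prop.~\ref{prop:decomposition}, validity means that $p$ and $f(p)$ always agree on $\phi$. So both conditions are necessary. If they hold and $p\approx q$, then $p$, $f(p)$, $f(q)$ and $q$ all agree on $\phi$.
\end{proof}

\begin{theorem}\label{thm:coarser}
Invariance of $\mu$-calculus formulas is \EXP-complete for $\bis{b}$, $\bis[s]{b}$ and $\bis[\Delta\top]{b}$, and for $\bis{S}$ with $\tau\notin S$.
\end{theorem}

\begin{proof}
The lower bound of Thm.~\ref{thm:dpbb} applies to all these equivalences. For the upper bounds we use three operators. Each has the rule $f(x)\trans\alpha f(y)$ for $x\trans\alpha y$, and the further rules given below.

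\medskip\noindent{\sc Case 1}: $\bis{S}$, which includes $\bis{b}$. Give each $f(x)$ a $\tau$-loop. Then $p\bis{S}f(p)$, and every $S$-bisimulation becomes divergence-preserving on the terms $f(x)$. So Lem.~\ref{lem:lifting} applies with $\bis[\Delta]{S}$ for $\sim$. We claim that $\phi$ is $\bis{S}$-invariant iff $T_1(\phi)$, $T_2(\phi)$ and $\phi\leftrightarrow f^{-1}(\phi)$ are valid.

These conditions are necessary by Lems.~\ref{lem:T1}, \ref{lem:T2} and~\ref{lem:lifting}. Suppose that they hold, and let $h$ be a collapse between finite systems. Then $f(p)\mapsto f(h(p))$ is a collapse between systems with $\tau$-loops at all states. It is safe by Prop.~\ref{prop:generation}, so $h$ is safe by the third condition. Hence $\phi$ is $\bis[\Delta]{S}$-invariant by Prop.~\ref{prop:general}, and $\bis{S}$-invariant by Lem.~\ref{lem:lifting}.

\medskip\noindent{\sc Case 2}: $\bis[\Delta\top]{b}$. This equivalence includes $\bis[\Delta]{b}$, by Obs.~\ref{obs}.\ref{obs:paths}. Give $f(x)$ a $\tau$-loop if $x\models\Delta\top$. Then $p\bis[\Delta\top]{b}f(p)$. In a class of a weakly divergence-preserving bisimulation, either all states receive a $\tau$-loop or none is divergent. So the relation becomes divergence-preserving, and Lem.~\ref{lem:lifting} and Thm.~\ref{thm:dpbb} apply.

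\medskip\noindent{\sc Case 3}: $\bis[s]{b}$. This equivalence also includes $\bis[\Delta]{b}$. Namely, if a fibre of a collapse contains a stable state, then its image is stable by (C3), and by (C4) and (C2) every maximal inert path in the fibre ends in a stable state.

Give each $f(x)$ a $\tau$-loop. For stable $x$, add $f(x)\trans\tau f'(x)$, and $f'(x)\trans a f(y)$ for each $x\trans a y$. The equivalence that identifies $x$ with $f(x)$, and with $f'(x)$ if $x$ is stable, shows that $p\bis[s]{b}f(p)$.

Given a stability-respecting bisimulation $\brel$, relate $f(x)$ to $f(y)$ if $x\brel y$, and $f'(x)$ to $f'(y)$ if moreover $x$ and $y$ are stable. A transition $f(x)\trans\tau f'(x)$ is matched because $\brel$ respects stability. The transitions of $f'(x)$ are matched because related stable states match each other's transitions directly. The other transitions are matched as in $\brel$. All terms $f(x)$ have a $\tau$-loop and all terms $f'(x)$ are stable, so this bisimulation is divergence-preserving. Again Lem.~\ref{lem:lifting} and Thm.~\ref{thm:dpbb} apply.
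\end{proof}

\noindent
By Props.~\ref{prop:known} and~\ref{prop:general}, a failure of either condition in Lem.~\ref{lem:lifting} shows up in a finite system. So for all these equivalences, invariance over finite systems implies invariance.

\subsection{Application to CTL and CTL$^*$}\label{sec:ctl}

A formula is \emph{stutter invariant} if it never separates stuttering equivalent states of Kripke structures.

\begin{theorem}\label{thm:ctl}
Stutter invariance is \EXP-complete for CTL and for the $\mu$-calculus, and \EEXP-complete for CTL$^*$.
\end{theorem}

\begin{proof}
Let $A=\emptyset$ and $\mathit{total}=[\tau^*]\Delta\top$. This formula holds iff the reachable part of the system is a Kripke structure, and it is $\bis[\Delta]{b}$-invariant by Obs.~\ref{obs}.\ref{obs:paths}. Translate the given formula into a specification $\phi$. It is stutter invariant iff $\phi\wedge\mathit{total}$ is $\bis[\Delta]{b}$-invariant. The upper bounds now follow from Prop.~\ref{prop:known} and Thm.~\ref{thm:dpbb}.

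The reduction in the proof of Thm.~\ref{thm:dpbb} maps $\chi$ to $r\wedge\mathsf{EX}(\neg r\wedge\chi)$. It stays within each of the three logics and within Kripke structures. So the lower bounds follow from those for satisfiability.
\end{proof}

\section{Related work}

{\sc Peled \& Wilke} \cite{PW97} showed that the stutter-invariant properties of LTL are those expressible without the next-time operator. The decision problem was settled in \cite{PWW98}, and practical algorithms appear in \cite{MD15}. On words, stuttering only repeats or deletes single letters. In branching time an inert step duplicates entire subtrees, and a formula cannot compare the copies. This is the reason for the constructions in Sects.~\ref{sec:fibres} and~\ref{sec:correctness}.

The adequacy theorems of \cite{BCG88,DV95,MW14,LMM20} state that certain fragments induce exactly the equivalences considered here. They imply that the formulas of these fragments are invariant, but do not classify the other formulas. {\sc Fontaine \& Venema} \cite{FV18} prove the decidability of several other semantic properties of $\mu$-calculus formulas, which concern the dependence of a formula on a single atom. We know of no published decision procedure for the invariance problems treated here. We have read the question of \cite{LMM21} on strong actions semantically, as asking for which sets the reduction is sound. Every set that is justified by a sound syntactic criterion includes one of the sets computed in Cor.~\ref{cor:minimal}.

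The use of oracles, of a fresh label $\iota$ and of decoding operators, in combination with modal decomposition, is taken from \cite{FGL19}, which builds on \cite{BFG04}. Decomposition of recursive formulas goes back to {\sc Larsen \& Xinxin} \cite{LX91} and {\sc Andersen} \cite{And95}, and Prop.~\ref{prop:decomposition} is a routine variant of their constructions.

The laws behind our two small tests are classical. Besides the branching axiom \cite{GW96}, contraction of $\tau$-cycles is the usual first phase of minimisation algorithms \cite{GV90}. The product in Prop.~\ref{prop:generation} is related to the merging of two equation systems in the completeness proofs of {\sc Milner} \cite{Mil89} and {\sc van Glabbeek} \cite{Gla93}. Those proofs end by appealing to uniqueness of solutions modulo the weak equivalence. That principle is not available for preservation of a single formula, and Lem.~\ref{lem:delay} replaces it.

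\section{Conclusions}

We showed that modal decomposition with oracles reduces invariance of a formula to validity. For the four variants of branching bisimilarity, for stuttering equivalence, and for sharp bisimilarity with $\tau$ weak, the reduction is polynomial. So for these equivalences, checking that a minimisation is sound for a formula is exactly as hard as satisfiability in its logic. Strong actions and preservation of divergence are harmless separately, but together they raise the complexity for the $\mu$-calculus to \EEXP.

Two questions are not settled here. For CTL and CTL$^*$ extended with actions, our upper bounds for divergence-preserving sharp bisimilarity follow from the translation into specifications, and we have not proved matching lower bounds. Also, our tests rely on decision procedures for the full $\mu$-calculus, and it remains to be seen how they perform on formulas that arise in practice.

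\begin{thebibliography}{99}\small

\bibitem{And95} H.R. Andersen. Partial model checking. In \emph{Proc.\ LICS}, 1995.

\bibitem{AN01} A. Arnold and D. Niwi\'nski. \emph{Rudiments of $\mu$-Calculus}. Elsevier, 2001.

\bibitem{AJMOW23} A. Artale, J.C. Jung, A. Mazzullo, A. Ozaki and F. Wolter. Living without Beth and Craig: Definitions and interpolants in description and modal logics with nominals and role inclusions. \emph{ACM Trans.\ Comput.\ Logic} 24(4), 2023.

\bibitem{BC96} G. Bhat and R. Cleaveland. Efficient model checking via the equational $\mu$-calculus. In \emph{Proc.\ LICS}, 1996.

\bibitem{BFG04} B. Bloom, W.J. Fokkink and R.J. van Glabbeek. Precongruence formats for decorated trace semantics. \emph{ACM Trans.\ Comput.\ Logic} 5(1), 2004.

\bibitem{BCG88} M.C. Browne, E.M. Clarke and O. Grumberg. Characterizing finite Kripke structures in propositional temporal logic. \emph{Theoret.\ Comput.\ Sci.} 59, 1988.

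\bibitem{CKS81} A.K. Chandra, D. Kozen and L.J. Stockmeyer. Alternation. \emph{J.\ ACM} 28(1), 1981.

\bibitem{DV95} R. De Nicola and F.W. Vaandrager. Three logics for branching bisimulation. \emph{J.\ ACM} 42(2), 1995.

\bibitem{EH85} E.A. Emerson and J.Y. Halpern. Decision procedures and expressiveness in the temporal logic of branching time. \emph{J.\ Comput.\ Syst.\ Sci.} 30(1), 1985.

\bibitem{EJ91} E.A. Emerson and C.S. Jutla. Tree automata, mu-calculus and determinacy. In \emph{Proc.\ FOCS}, 1991.

\bibitem{EJ99} E.A. Emerson and C.S. Jutla. The complexity of tree automata and logics of programs. \emph{SIAM J.\ Comput.} 29(1), 1999.

\bibitem{FL79} M.J. Fischer and R.E. Ladner. Propositional dynamic logic of regular programs. \emph{J.\ Comput.\ Syst.\ Sci.} 18(2), 1979.

\bibitem{FGL19} W.J. Fokkink, R.J. van Glabbeek and B. Luttik. Divide and congruence III: From decomposition of modal formulas to preservation of stability and divergence. \emph{Inform.\ and Comput.} 268, article 104435, 2019.

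\bibitem{FV18} G. Fontaine and Y. Venema. Some model theory for the modal $\mu$-calculus: Syntactic characterisations of semantic properties. \emph{Log.\ Methods Comput.\ Sci.} 14(1), 2018.

\bibitem{Gla93} R.J. van Glabbeek. A complete axiomatization for branching bisimulation congruence of finite-state behaviours. In \emph{Proc.\ MFCS}, 1993.

\bibitem{GLT09} R.J. van Glabbeek, B. Luttik and N. Tr\v{c}ka. Branching bisimilarity with explicit divergence. \emph{Fund.\ Inform.} 93(4), 2009.

\bibitem{GW96} R.J. van Glabbeek and W.P. Weijland. Branching time and abstraction in bisimulation semantics. \emph{J.\ ACM} 43(3), 1996.

\bibitem{GV90} J.F. Groote and F.W. Vaandrager. An efficient algorithm for branching bisimulation and stuttering equivalence. In \emph{Proc.\ ICALP}, 1990.

\bibitem{JW95} D. Janin and I. Walukiewicz. Automata for the modal $\mu$-calculus and related results. In \emph{Proc.\ MFCS}, 1995.

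\bibitem{Koz88} D. Kozen. A finite model theorem for the propositional $\mu$-calculus. \emph{Studia Logica} 47(3), 1988.

\bibitem{LMM20} F. Lang, R. Mateescu and F. Mazzanti. Sharp congruences adequate with temporal logics combining weak and strong modalities. In \emph{Proc.\ TACAS}, 2020.

\bibitem{LMM21} F. Lang, R. Mateescu and F. Mazzanti. Compositional verification of concurrent systems by combining bisimulations. In \emph{Proc.\ FM}, 2019. Extended version in \emph{Formal Methods Syst.\ Des.} 58, 2021.

\bibitem{LX91} K.G. Larsen and L. Xinxin. Compositionality through an operational semantics of contexts. \emph{J.\ Logic Comput.} 1(6), 1991.

\bibitem{MW14} R. Mateescu and A. Wijs. Property-dependent reductions adequate with divergence-sensitive branching bisimilarity. \emph{Sci.\ Comput.\ Program.} 96, 2014.

\bibitem{MD15} T. Michaud and A. Duret-Lutz. Practical stutter-invariance checks for $\omega$-regular languages. In \emph{Proc.\ SPIN}, 2015.

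\bibitem{Mil89} R. Milner. A complete axiomatisation for observational congruence of finite-state behaviours. \emph{Inform.\ and Comput.} 81(2), 1989.

\bibitem{PW97} D. Peled and T. Wilke. Stutter-invariant temporal properties are expressible without the next-time operator. \emph{Inform.\ Process.\ Lett.} 63(5), 1997.

\bibitem{PWW98} D. Peled, T. Wilke and P. Wolper. An algorithmic approach for checking closure properties of temporal logic specifications and $\omega$-regular languages. \emph{Theoret.\ Comput.\ Sci.} 195(2), 1998.

\bibitem{Saf88} S. Safra. On the complexity of $\omega$-automata. In \emph{Proc.\ FOCS}, 1988.

\bibitem{SE89} R.S. Streett and E.A. Emerson. An automata theoretic decision procedure for the propositional mu-calculus. \emph{Inform.\ and Comput.} 81(3), 1989.

\bibitem{VS85} M.Y. Vardi and L.J. Stockmeyer. Improved upper and lower bounds for modal logics of programs. In \emph{Proc.\ STOC}, 1985.

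\bibitem{Wil01} T. Wilke. Alternating tree automata, parity games, and modal $\mu$-calculus. \emph{Bull.\ Belg.\ Math.\ Soc.} 8(2), 2001.

\end{thebibliography}

\end{document}
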